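\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[A greedy proof of the H\'era--Keleti--M\'ath\'e theorem]{A greedy proof of the dimension bound for unions of affine subspaces and Furstenberg-type sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of H\'era, Keleti and M\'ath\'e: a set $B\subset\R^n$ that meets each member of a nonempty family $E$ of $k$-planes in Hausdorff dimension at least $\alpha$ satisfies $\dim B\ge 2\alpha-k+\min(\dim E,1)$. We cover $B$ by cubes, greedily select planes that meet many of them, and apply the Borel--Cantelli lemma. The sets $B$ and $E$ are arbitrary, and no form of Frostman's lemma, no pigeonholing of scales and no $L^2$ estimate is needed. The argument gives the stronger bound $\dim B\ge\alpha+\min(\dim E,\alpha-k+1)$.
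\end{abstract}

\maketitle

\section{Introduction}

Two distinct $k$-dimensional affine subspaces of $\R^n$, or \emph{$k$-planes} for short, have at most a $(k-1)$-plane in common. One therefore expects that in a small family of $k$-planes the overlaps cost no dimension. H\'era, Keleti and M\'ath\'e \cite{HKM} confirmed this: if the family has Hausdorff dimension $s\le1$, then its union has Hausdorff dimension $k+s$. Hyperplanes had been treated earlier, under measurability assumptions, by Oberlin \cite{Ob} and by Falconer and Mattila \cite{FM}. The main result of \cite{HKM} allows us to keep only a fractal part of each plane.

\begin{theorem}[{\cite[Theorem 2.1]{HKM}}]\label{t:hkm}
Let $1\le k<n$ and $0<\alpha\le k$. If $E$ is a nonempty family of $k$-planes in $\R^n$, and $B\subset\R^n$ satisfies $\dim(P\cap B)\ge\alpha$ for all $P\in E$, then
\[
\dim B\ge 2\alpha-k+\min(\dim E,1).
\]
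\end{theorem}

This extends planar estimates of Wolff \cite{Wo} and of Molter and Rela \cite{MR} for Furstenberg sets. More is known today. H\'era \cite{He} found a bound that is better for large families, and Zahl \cite{Za} and Gan \cite{Ga} obtained the sharp bounds for unions of whole planes. The Furstenberg problem was solved in $\R^2$ by Ren and Wang \cite{RW}, and for hyperplanes by Cs\"ornyei and Stull \cite{CS} (for $\alpha>n-2$) and Nie \cite{Ni}. These sharp results lie much deeper than Theorem~\ref{t:hkm}, and our concern here is with the simplicity of the proof.

The proof in \cite{HKM} uses analytic sets, Choquet's capacitability theorem and Howroyd's theorem to obtain a Frostman measure on a suitable family of planes. It then pigeonholes a scale and carries out an $L^2$ estimate in the manner of C\'ordoba \cite{Co}. H\'era, Shmerkin and Yavicoli \cite[Lemma 3.3]{HSY} showed, for lines, how to avoid the measurability questions. They pigeonhole with Hausdorff content and apply the discrete Frostman lemma of \cite{FO}, both to the family of lines and inside each line. This leaves a discretized incidence estimate to be proved.

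Our proof needs neither the reduction to a well-distributed configuration at one scale nor an $L^2$ estimate. Its model is the following familiar observation. Given $N$ points, keep choosing a line that contains more than $r$ of the remaining points, and remove those points. At most $N/r$ lines are chosen. Any other line contains at most $r$ surviving points, and it meets each chosen line at most once, so it contains at most $r+N/r$ points in all. We apply this procedure to the cubes of a cover of $B$. In place of the fact that two lines meet at most once, we use that two planes are close to each other only over a thin slab.

The tools themselves are old. Greedy removal appears in Kakeya problems at least since Bourgain's bush argument \cite{Bo}. Covers in which each point is covered infinitely often were used by Katz and Tao \cite{KT}, and by Orponen \cite{Or} to handle non-analytic sets. The slab estimate is the transversality behind \cite[Lemma 4.1]{HKM} and Kaufman's projection theorem \cite{Ka}, and our other lemma is a classical fact of potential theory. The contribution of this note is that the greedy selection reduces the theorem to these two elementary facts.

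In Section~\ref{s:general} we state the estimate that the method gives (Theorem~\ref{t:general}) and deduce Theorem~\ref{t:hkm} from it. Section~\ref{s:proof} contains its proof, apart from the two lemmas, whose short proofs form Sections~\ref{s:slab} and~\ref{s:potential}.

\begin{notation}
We write $A(n,k)$ for the set of $k$-planes in $\R^n$. If $P=V+v$ and $P'=V'+v'$, where $V,V'$ are linear subspaces, $v\perp V$ and $v'\perp V'$, we put
\[
\rho(P,P')=\|\pi_V-\pi_{V'}\|_{\mathrm{op}}+|v-v'|,
\]
where $\pi_V$ is the orthogonal projection onto $V$. This is the metric of \cite[p.~53]{Ma}. The natural metrics of \cite{HKM} are by definition bi-Lipschitz equivalent to it, so they give the same dimensions.

In any metric space, $\hau^u_\infty(A)$ is the infimum of $\sum_i(\operatorname{diam}U_i)^u$ over all countable covers $(U_i)$ of $A$, and $\dim A=\inf\{u>0:\hau^u_\infty(A)=0\}$ is the Hausdorff dimension. The set of points lying in infinitely many of the sets $A_1,A_2,\dots$ is denoted by $\limsup A_j$. As $\hau^u_\infty$ is countably subadditive on arbitrary sets, we have the Borel--Cantelli lemma: for $u>0$,
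\begin{equation}\label{e:bc}
\sum_j\hau^u_\infty(A_j)<\infty\quad\Longrightarrow\quad\dim(\limsup A_j)\le u.
\end{equation}
The same conclusion holds if each $A_j$ is covered by at most $2^{ju}$ sets of diameter $O(2^{-j})$, since then \eqref{e:bc} applies to every exponent larger than $u$.
\end{notation}

\section{The general estimate and its corollaries}\label{s:general}

We prove that a small set has few large sections.

\begin{theorem}\label{t:general}
Let $1\le k<n$ and $a,t>0$. If $B\subset\R^n$ and $\dim B<a+t$, then
\[
\dim\{P\in A(n,k):\dim(P\cap B)>\max(a,\,k-1+t)\}\le t.
\]
\end{theorem}

\begin{cor}\label{c:strong}
Under the assumptions of Theorem~\ref{t:hkm},
\begin{equation}\label{e:strong}
\dim B\ge\alpha+\min(\dim E,\,\alpha-k+1).
\end{equation}
\end{cor}

\begin{proof}
Let $m=\min(\dim E,\alpha-k+1)$ and suppose that $\dim B<\alpha+m$. Since $E\ne\emptyset$, we have $\dim B\ge\alpha$, so $m>0$. Choose $0<a<\alpha$ and $0<t<m$ with $\dim B<a+t$. Then $\max(a,k-1+t)<\alpha$, so Theorem~\ref{t:general} gives $\dim E\le t<m$, a contradiction.
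\end{proof}

The right-hand side of \eqref{e:strong} equals $2\alpha-k+\min(\dim E+k-\alpha,\,1)$, and $\alpha\le k$. Hence \emph{Corollary~\ref{c:strong} implies Theorem~\ref{t:hkm}.}

\begin{remark}
For lines, the bound \eqref{e:strong} is known. Lutz and Stull \cite{LS} obtained it in $\R^2$ by Kolmogorov complexity, with the dimension of the set of directions in place of $\dim E$. A classical proof for families of lines in $\R^n$, based on an idea of Guth, is given in the appendix of \cite{HSY}. That is the closest earlier work we know of. For hyperplanes, \eqref{e:strong} follows from \cite[Theorem 1.3]{CS}.
\end{remark}

We also recover the statement about unions, \cite[Theorems 1.1 and 1.2]{HKM}.

\begin{cor}
Let $\emptyset\ne E\subset A(n,k)$ with $\dim E\le1$. If $B\subset\bigcup_{P\in E}P$ and $\dim(P\cap B)=k$ for all $P\in E$, then $\dim B=k+\dim E$. In particular, this holds for $B=\bigcup_{P\in E}P$.
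\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{t:hkm} with $\alpha=k$. For the upper bound, fix $R\ge1$. A point $x\in P=V+v$ with $|x|\le R$ equals $\pi_Vx+v$, so it is within $R\rho(P,P')$ of the point $\pi_{V'}x+v'$ of $P'$. Thus, inside the ball $\{|x|\le R\}$, the union of a family of planes of $\rho$-diameter at most $r\le1$ can be covered by $O(r^{-k})$ sets of diameter $r$. Applying this to the members of a cover of $E$, we see that $\hau^s_\infty(E)=0$ implies $\hau^{k+s}_\infty(B\cap\{|x|\le R\})=0$.
\end{proof}

\section{The proof of Theorem \ref{t:general}}\label{s:proof}

We describe planes as graphs $P_f=\{(x,f(x)):x\in\R^k\}$ of affine maps $f\colon\R^k\to\R^{n-k}$. Fix a positive integer $R$. Let $X$ be the set of such maps with Lipschitz constant at most $R$, and put
\[
D=\{x\in\R^k:|x|\le R\},\qquad \|f\|=\max_{x\in D}|f(x)|,\qquad B_f=\{x\in D:(x,f(x))\in B\}.
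\]
We equip $X$ with the metric $\|f-g\|$. It suffices to prove that
\begin{equation}\label{e:goal}
\dim\{f\in X:\dim B_f>\max(a,\,k-1+t)\}\le t.
\end{equation}
Indeed, after a permutation of the coordinates, each plane in the exceptional set of Theorem~\ref{t:general} is a graph $P_f$, and $f$ belongs to the set in \eqref{e:goal} once $R$ is large. There are countably many choices of the permutation and of $R$. Finally, writing $P_f=V+v$ with $v\perp V$, both $\pi_V$ and $v$ are smooth functions of the coefficients of $f$. So $f\mapsto P_f$ is locally Lipschitz and does not increase dimension.

These are the two lemmas.

\begin{lemma}\label{l:slab}
For every nonzero affine map $h\colon\R^k\to\R^{n-k}$ and every $\delta>0$,
\[
\hau^{k-1+t}_\infty\bigl(\{x\in D:|h(x)|\le\delta\}\bigr)\le C\,\frac{\delta^t}{\|h\|^t},
\]
where $C$ depends only on $k$, $R$ and $t$.
\end{lemma}

\begin{lemma}\label{l:potential}
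Let $(g_i)$ be a countable family of points of $X$, not necessarily distinct, with weights $m_i>0$ such that $\sum_im_i\le1$. Then, for all $f\in X$ outside a set of dimension at most $t$, we have $f\ne g_i$ for every $i$ and
\[
\sum_i\frac{m_i}{\|f-g_i\|^t}<\infty.
\]
\end{lemma}

\begin{proof}[Proof of \eqref{e:goal}]
Since $\dim B<a+t$, for each $p=1,2,\dots$ we can cover $B$ by dyadic cubes whose side lengths $\ell(Q)$ satisfy $\sum\ell(Q)^{a+t}<2^{-p}$. Let $\cQ_j$ be the set of cubes of side $2^{-j}$ that occur in at least one of these covers. Then
\begin{equation}\label{e:cover}
\sum_{j\ge1}2^{-j(a+t)}\,\#\cQ_j\le1,
\end{equation}
and each point of $B$ lies in a cube of $\cQ_j$ for infinitely many $j$.

For each $j$ we run the following procedure. As long as there is a $g\in X$ whose graph meets more than $2^{ja}$ of the remaining cubes of $\cQ_j$, we select such a $g$ and remove all cubes that its graph meets. Let $G_j$ be the set of selected maps. Then $\#G_j\le2^{-ja}\,\#\cQ_j$, so $\sum_j2^{-jt}\,\#G_j\le1$ by \eqref{e:cover}. By Lemma~\ref{l:potential}, every $f\in X$ outside a set of dimension at most $t$ differs from all selected maps and satisfies
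\begin{equation}\label{e:finite}
\sum_j\sum_{g\in G_j}\frac{2^{-jt}}{\|f-g\|^t}<\infty.
\end{equation}

Fix such an $f$. Let $U_j$ be the set of $x\in D$ for which $(x,f(x))$ lies in a surviving cube of $\cQ_j$, and let $W_j$ be the set of $x\in D$ for which it lies in a removed one. Then
\[
B_f\subset(\limsup U_j)\cup(\limsup W_j).
\]

Since the procedure has stopped, $P_f$ meets at most $2^{ja}$ surviving cubes of $\cQ_j$. Their projections to $\R^k$ cover $U_j$, and therefore $\dim(\limsup U_j)\le a$.

If $x\in W_j$, then $(x,f(x))$ shares a cube of side $2^{-j}$ with a point $(y,g(y))$ for some $g\in G_j$. Hence
\[
|f(x)-g(x)|\le|f(x)-g(y)|+R|y-x|\le(1+R)\sqrt n\,2^{-j}.
\]
Lemma~\ref{l:slab}, applied to each of the maps $f-g$, gives
\[
\hau^{k-1+t}_\infty(W_j)\le C'\sum_{g\in G_j}\frac{2^{-jt}}{\|f-g\|^t},
\]
with $C'$ independent of $j$. By \eqref{e:finite} and \eqref{e:bc}, $\dim(\limsup W_j)\le k-1+t$. Thus $\dim B_f\le\max(a,k-1+t)$, as required.
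\end{proof}

\section{The proof of Lemma \ref{l:slab}, geometric argument}\label{s:slab}

Put $S=\{x\in D:|h(x)|\le\delta\}$ and $w=\delta/\|h\|$. If $w\ge1/2$, it is enough to cover $S$ by $D$. So assume that $w<1/2$ and $S\ne\emptyset$. Choose $x_0\in D$ with $|h(x_0)|=\|h\|$, and consider the real affine function
\[
\varphi(x)=\frac{\langle h(x),h(x_0)\rangle}{\|h\|^2}.
\]
We have $\varphi(x_0)=1$, while $|\varphi|\le w<1/2$ on $S$. As $D$ has diameter $2R$, it follows that $|\nabla\varphi|\ge1/(4R)$. Thus $S$ is a subset of $D$ lying within distance $4Rw$ of the hyperplane $\{\varphi=0\}$ of $\R^k$. It can therefore be covered by $O(w^{1-k})$ sets of diameter $w$, with an implied constant depending only on $k$ and $R$. This gives $\hau^{k-1+t}_\infty(S)=O(w^t)$. \qed

\section{The proof of Lemma \ref{l:potential}, covering argument}\label{s:potential}

Fix $s>t$. By the weight of a subset of $X$ we mean the sum of the $m_i$ for which $g_i$ belongs to it. Let $H_l$ be the set of $f\in X$ for which the open ball of center $f$ and radius $2^{-l}$ has weight greater than $2^{-ls}$. A disjoint family of such balls has at most $2^{ls}$ members. Taking a maximal disjoint family and doubling the radii, we obtain a cover of $H_l$. Hence $\dim(\limsup H_l)\le s$.

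If $f\notin\limsup H_l$, then there is an $L$ such that $f\notin H_l$ for all $l\ge L$. In particular $\{f\}$ has weight zero, so $f\ne g_i$ for every $i$. Grouping the indices according to whether $\|f-g_i\|\ge2^{-L}$ or $2^{-l-1}\le\|f-g_i\|<2^{-l}$ with $l\ge L$, we get
\[
\sum_i\frac{m_i}{\|f-g_i\|^t}\le2^{Lt}+\sum_{l\ge L}2^{(l+1)t}\,2^{-ls}<\infty.
\]
So the set where the conclusion of the lemma fails has dimension at most $s$, for every $s>t$. This proves Lemma~\ref{l:potential} and completes the proof of Theorems~\ref{t:general} and~\ref{t:hkm}. \qed

\end{document}
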